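# Skorokhod embeddings for two-sided Markov chains: arbitrary initial laws and signed shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mörters and Redl determined which laws can be embedded, by a non-randomized shift, in a two-sided recurrent Markov chain started at a fixed state. They also showed that their solution minimizes all concave moments among non-negative shifts. We remove both restrictions. For an arbitrary initial law, a non-randomized embedding exists if and only if a fractional bin-packing problem is feasible, and it can then be taken to be a stopping time. Among shifts of either sign there is in general no simultaneous minimizer, but there is always one shift that is optimal within a factor 8 for all concave costs. We determine the optimal concave moments of signed shifts up to a factor 24, for every chain and every pair of laws.

## 1. Introduction

### Setting

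Let $p$ be an irreducible recurrent transition matrix on a countable set $S$, with stationary measure $m$ and dual matrix $p^*_{ij}=m_jp_{ji}/m_i$. Let $X$ be the coordinate process on $\Omega=S^{\mathbb Z}$, and let $(\theta_t\omega)_k=\omega_{t+k}$. Write $P$ for the $\sigma$-finite stationary law of the chain, with $P(X_0=i)=m_i$. The symbols $E$, $\|\cdot\|_1$ and "a.e." refer to $P$. Put $P_i=P(\,\cdot\mid X_0=i)$ and $P_\mu=\sum_i\mu_iP_i$.

Fix probability measures $\mu,\nu$ on $S$. A **solution** is a $\mathbb Z$-valued random time $T$, possibly using extra randomness, such that under $P_\mu$ the path $\theta_TX$ has law $P_\nu$. It is **non-randomized** if it is a function of $X$. Solutions may take negative values unless we say otherwise.

Let $\Psi$ be the set of concave functions $\psi:\mathbb N_0\to[0,\infty)$ with $\psi(0)=0$. Each is non-decreasing and subadditive, and can be written as
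$$\psi(t)=\sum_{1\le n\le\infty}\beta_n\,(t\wedge n),\qquad \beta_n\ge0. \tag{1}$$
Here $\beta_n=2\psi(n)-\psi(n-1)-\psi(n+1)$ for finite $n$, and $\beta_\infty=\lim_n\psi(n)/n$.

### Previous results

The problem goes back to the extra head problem of Liggett, Holroyd and Peres [4, 5, 14]. For $\mu=\delta_i$, Mörters and Redl [15] proved the following.

* A non-randomized solution exists if and only if
$$m_i\nu_j/m_j\in\mathbb Z\quad\text{for all }j. \tag{2}$$
* Under (2), an explicit stopping time $T_*$ minimizes $E_i\psi(T)$ among **non-negative** solutions, for all $\psi\in\Psi$ at once.
* With $g$ the truncated Green function, $E_i\,g(T_*)^{1/2}=\infty$. If $\nu$ has finite support, then $E_i\,g(T_*)^{\beta}<\infty$ for $\beta<1/2$.

Section 6 of [15] leaves open the case of general $\mu$, giving only a sufficient condition for existence. It also leaves open the case of signed shifts, where "even finding the optimal moment properties" is stated as an open problem.

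Later existence theorems for non-randomized transports assume a diffuse source measure [7, 8, 11, 13]. Khezeli and Mellick [8] list atomic sources, which is the situation here, as the remaining case. Last, Tang and Thorisson [11] constructed a randomized version of $T_*$ for general mutually singular random measures. The optimality theorem was extended to Brownian motion in [16], again only among non-negative shifts.

For signed shifts, the critical exponent $1/2$ is known for coin tossing [4, 14]. Huesmann [6] gave variance criteria for power costs of transports between Lebesgue measure and a stationary random measure on the line. I know of no solution to either problem of [15].

### New results

Put
$$a_i=\mu_i/m_i,\qquad b_i=\nu_i/m_i,\qquad f(i)=a_i-b_i,\qquad S_\mu=\{i:\mu_i>0\}.$$
A **packing** is a family $(\pi_j)_{j\in S}$ of probability measures on $\mathbb N_0^{S_\mu}$ such that
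$$\sum_{i\in S_\mu}v_ia_i=b_j\quad\text{for all $j$ and $\pi_j$-almost all }v, \tag{P1}$$
$$\sum_{j\in S}m_j\int v_i\,\pi_j(dv)=m_i\quad\text{for all }i\in S_\mu. \tag{P2}$$
Thus bins of size $b_j$ are filled exactly with items of sizes $a_i$, and each type of item is used at the right rate on average. This is an exact form of the configuration linear program of Gilmore and Gomory [2].

**Theorem 1 (existence).** *Suppose the chain is not a deterministic cycle. For arbitrary $\mu,\nu$, the following are equivalent.*

(a) *There is a non-randomized solution.*

(b) *There is a packing.*

(c) *There is a solution that is a stopping time of the filtration $\sigma(X_0,\dots,X_n)$, $n\ge0$.*

For a deterministic cycle, $X_0$ determines the path, so (a) and (c) hold exactly when $\nu$ is the image of $\mu$ under a map $S\to S$.

For $\mu=\delta_i$, condition (b) is (2). The sufficient condition of [15] for general $\mu$ is that $\nu=\sum_i\mu_i\nu^{(i)}$ for probability measures $\nu^{(i)}$ with all $m_i\nu_j^{(i)}/m_j$ integers. This says that there is a packing consisting of point masses. As the authors expected, it is not necessary.

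*Example.* Take simple random walk on $\mathbb Z$, with $m\equiv1$. Let $\mu$ have eight atoms of sizes $(15,10,10,6,6,6,6,1)/60$, and let $\nu$ have two atoms of size $1/2$. Fill a bin by choosing $i$ with probability $\mu_i$ and using $1/(2\mu_i)$ items of type $i$. This is a packing. The condition of [15] would split the eight numbers into two groups of sum 30. The group not containing 1 would give $15x+10y+6z=30$ with $0\le x\le1$, $0\le y\le2$, $0\le z\le4$. Reduction modulo 2, 3 and 5 shows that this is impossible.

For the optimality results, let $W_n=\{-n+1,\dots,0\}$, which is empty for $n\le 0$, and put
$$D_n=\sum_{t\in W_n}f(X_t),\qquad M_n=\max_{0\le k\le n}D_k,\qquad \Delta_n=\max_{0\le k\le n}E D_k^+,\qquad \Delta_\infty=\sup_n\Delta_n.$$
With $U$ an independent uniform variable on $(0,1)$, define, following [11, 15],
$$T_*=\min\Big\{n\ge0:\ \sum_{k=0}^nf(X_k)\le Ua_{X_0}\Big\}.$$
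When $\mu=\delta_i$ and (2) holds, this is the non-randomized time of [15].

**Theorem 2 (optimality).** *Let the chain and the laws $\mu,\nu$ be arbitrary.*

(a) *$T_*$ is a solution, and $E_\mu[T_*\wedge n]=EM_n$. For every non-negative solution $T$ and every $\psi\in\Psi$, we have $E_\mu\psi(T_*)\le E_\mu\psi(T)$.*

(b) *There is a solution $T^\circ$ such that*
$$E_\mu\psi(|T^\circ|)\le 8\,E_\mu\psi(|T|)\quad\text{for all solutions $T$ and all }\psi\in\Psi.$$
*If $\mu=\delta_i$ and (2) holds, $T^\circ$ can be taken non-randomized. In all cases, for $\psi$ as in (1),*
$$\sum_{n\le\infty}\beta_n\Delta_n\ \le\ \inf_TE_\mu\psi(|T|)\ \le\ E_\mu\psi(|T^\circ|)\ \le\ 24\sum_{n\le\infty}\beta_n\Delta_n.$$

(c) *The factor 8 cannot be replaced by 1, even for an i.i.d. sequence and point masses $\mu,\nu$ satisfying (2).*

I do not determine the best constant in (b).

The next theorem makes the optimal moments explicit. Fix a state $o$ and put $g(n)=\sum_{k=0}^nP_o(X_k=o)$. Call $(\mu,\nu)$ **degenerate** if $\sum_{k=1}^nf(i_k)=0$ for every closed path $i_0,\dots,i_n=i_0$ of positive probability. Every pair $\mu\ne\nu$ is non-degenerate if all $p_{jj}>0$. The same holds for simple random walk on $\mathbb Z$ or $\mathbb Z^2$, where degeneracy would force the summable function $|f|$ to be constant.

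**Theorem 3 (moments of signed shifts).** *Let $(\mu,\nu)$ be non-degenerate. The constants $c,C\in(0,\infty)$ below depend only on $p,\mu,\nu,o$.*

(a) *Every solution satisfies $E_\mu[|T|\wedge n]\ge c\,n/\sqrt{g(n)}$ for all $n\ge1$, and $E_\mu\sqrt{g(|T|)}=\infty$.*

(b) *If $\mu$ is a point mass and $\nu$ is arbitrary, then $E_\mu\psi(T_*)\le C\,E_\mu\psi(|T|)$ for all solutions $T$ and all $\psi\in\Psi$.*

(c) *If $\mu$ and $\nu$ have finite support, then for all $\psi\in\Psi$,*
$$c\sum_{n\ge1}\frac{\psi(n)-\psi(n-1)}{\sqrt{g(n)}}\ \le\ \inf_TE_\mu\psi(|T|)\ \le\ E_\mu\psi(T_*)\ \le\ C\sum_{n\ge1}\frac{\psi(n)-\psi(n-1)}{\sqrt{g(n)}}.$$
*If a packing exists, there is a single non-randomized stopping-time solution that satisfies the same upper bound for all $\psi$.*

By (b), in the non-degenerate setting of [15], a concave moment is finite for some signed solution if and only if it is finite for $T_*$.

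A non-degeneracy hypothesis is needed in (a), and also for the infinite-moment assertion of [15]. If $i$ is always followed by $j$ and $j$ is always preceded by $i$, then $T_*=1$ solves the problem for $(\delta_i,\delta_j)$.

The method also applies to two-sided Brownian motion $B$. There, $E|T|^{1/2}=\infty$ was known for signed embeddings [10], and $ET^{1/4}=\infty$ for non-negative ones [10, 16].

**Theorem 4.** *Let $\mu\neq\nu$ be probability measures on $\mathbb R$. Let $T$ be a real-valued, possibly randomized, time that shifts two-sided Brownian motion with $B_0\sim\mu$ to two-sided Brownian motion with $B_0\sim\nu$. Then $E_\mu|T|^{1/4}=\infty$.*

The exponent $1/4$ is sharp by [10, Theorem 1.7].

## 2. Preliminaries

**Lemma 5.** *If $P(\Gamma)>0$, then a.e. the set $\{t:\theta_tX\in \Gamma\}$ is unbounded above and below.*

*Proof.* Almost every path visits $o$. So $\{X_0=o,\ \theta_kX\in\Gamma\}$ has positive measure for some $k$. Under $P_o$ the excursions from $o$ form a two-sided i.i.d. sequence, and the ergodic theorem gives the conclusion $P_o$-almost surely. The conclusion is a shift-invariant event, so it holds a.e. ∎

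A **flow** is a family of measurable functions $\varphi(x,y):\Omega\to[0,\infty)$, $x,y\in\mathbb Z$, such that $\varphi(x,y)=\varphi(0,y-x)\circ\theta_x$ and the **mass** $\sum_tE\varphi(0,t)$ is finite. Put
$$\operatorname{out}\varphi=\sum_y\varphi(0,y),\qquad \operatorname{in}\varphi=\sum_x\varphi(x,0),\qquad \operatorname{div}\varphi=\operatorname{out}\varphi-\operatorname{in}\varphi.$$
Stationarity gives the mass transport identity $E\operatorname{out}\varphi=E\operatorname{in}\varphi$. The **$\psi$-cost** of $\varphi$ is $\sum_t\psi(|t|)E\varphi(0,t)$. For $\psi(t)=t$ we call it the **length**.

To a random time $T$, associate the flow $\gamma$ with $\gamma(0,t)=a_{X_0}P_\mu(T=t\mid X)$. Every flow with $\operatorname{out}\gamma=a_{X_0}$ arises in this way. Since $dP_\mu=a_{X_0}\,dP$, the $\psi$-cost of $\gamma$ is $E_\mu\psi(|T|)$. Also, for $h\ge0$,
$$E_\mu h(\theta_TX)=\sum_tE[\gamma(0,t)\,h\circ\theta_t]=E[h\operatorname{in}\gamma].$$
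This gives the known balancing criterion [5, 12, 15]:
$$T\text{ is a solution}\iff \operatorname{in}\gamma=b_{X_0}\ \text{ a.e.} \tag{3}$$

Exactly $|t|\wedge n$ sites $x\in W_n$ have $x+t\notin W_n$. Hence
$$E_\mu[|T|\wedge n]=E\sum_{x\in W_n,\ y\notin W_n}\gamma(x,y). \tag{4}$$
For a solution, the mass leaving $W_n$ is at least $D_n^+$. Since $ED_n=0$,
$$E_\mu[|T|\wedge n]\ \ge\ ED_n^+=\tfrac12E|D_n|. \tag{5}$$
This is the shift-coupling inequality (see [18]). Its left side is non-decreasing in $n$, so it is also at least $\Delta_n$.

## 3. Proof of Theorem 1

Clearly (c) implies (a).

**(a) implies (b).** Let $T$ be a non-randomized solution and put $\tau(x)=x+T\circ\theta_x$. For $i\in S_\mu$, let $v_i=\#\{x:X_x=i,\ \tau(x)=0\}$. By (3), $\sum_iv_ia_i=b_{X_0}$ a.e.; in particular each $v_i$ is finite. By mass transport, $Ev_i=m_i$. So the laws $\pi_j$ of $v$ under $P_j$ form a packing.

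**(b) implies (c).** Each site will read a finite part of its past to decide how many items of each type it wants. It then takes items only at or to the left of the leftmost site it has read. This restriction is what produces a stopping time.

*Step 1: quotas.* We use the interval algorithm for simulation [3]. Fix $j$. To each word $(j,j_1,\dots,j_r)$ of positive $p^*$-probability assign a closed interval $I(j,j_1,\dots,j_r)$ whose length is that probability. Do this by starting with $I(j)=[0,1]$ and subdividing successively.

The chain is not a cycle, so at least two different excursions from $j$ have positive probability. Hence every infinite backward path has probability zero. Under $P_j$, the intervals $I(X_0,X_{-1},\dots,X_{-r})$ therefore shrink to a point $V$, which is uniform on $[0,1]$.

Enumerate $S_\mu$ and make a second sequence of subdivisions of $[0,1]$. First subdivide according to the law of the first coordinate under $\pi_j$, then according to the conditional law of the second, and so on. For each $i\in S_\mu$ this gives countably many disjoint open intervals of total length one, each labelled by a value of $v_i$. Call them the $(j,i)$-intervals. The labels of a uniform point have joint law $\pi_j$.

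For $t\in\mathbb Z$, let $r_t(i)$ be the least $r$ such that $I(X_t,\dots,X_{t-r})$ lies inside an $(X_t,i)$-interval. Let $Q_t(i)$ be the label of that interval. Then $r_t(i)<\infty$ a.e., and $Q_0$ has law $\pi_j$ under $P_j$. By (P1) and (P2),
$$\sum_ia_iQ_0(i)=b_{X_0}\ \text{ a.e.},\qquad EQ_0(i)=m_i. \tag{6}$$

*Step 2: the allocation.* Treat each $i\in S_\mu$ separately. Call $x$ an $i$-site if $X_x=i$. Each site $t$ issues $Q_t(i)$ requests, each with **window** $[t-r_t(i),t]$.

The **run** on a finite interval $J$ processes, in increasing order of $t$, the requests whose windows lie in $J$. A request of $t$ takes the rightmost $i$-site of $J$ that is still free and is at most $t-r_t(i)$. If there is no such site, the request fails. The run depends only on $(X_x)_{x\in J}$, because these values determine which windows lie in $J$ and the corresponding quotas.

Runs on different intervals are consistent. Extending $J$ to the right only appends steps. Extending $J$ to the left does not change what happens to the sites of $J$, as follows by induction over the requests. Indeed, a request whose window starts to the left of $J$ cannot take a site of $J$. A request whose window lies in $J$ takes the same site as before if $J$ has an eligible free site, and otherwise takes no site of $J$.

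For an $i$-site $x$, put $\tau(x)=t$ if a request of $t$ takes $x$ in the run on $[x,t]$. Put $\tau(x)=\infty$ if there is no such $t$. By consistency this is well defined, and it commutes with shifts. Moreover $T=\tau(0)$ satisfies $\{T=t\}\in\sigma(X_0,\dots,X_t)$. (Set $T=0$ if $X_0\notin S_\mu$.)

*Step 3: all quotas are met.* Let $Q'_t(i)=\#\{x:X_x=i,\ \tau(x)=t\}$. Consistency gives $Q'_t(i)\le Q_t(i)$, and mass transport gives
$$EQ'_0(i)=m_iP_i(T<\infty). \tag{7}$$
Suppose $P_i(T=\infty)>0$. By Lemma 5, a.e. there is an $i$-site $x\le-r_0(i)$ that is never taken. In the run on $[x,0]$ no request of site $0$ can fail, so $Q'_0(i)=Q_0(i)$ a.e. Then (6) and (7) give $P_i(T<\infty)=1$, a contradiction.

So $T<\infty$ almost surely. Now (6) and (7) give $EQ'_0(i)=EQ_0(i)$, whence $Q_0'(i)=Q_0(i)$ a.e. The mass received at $0$ is $\sum_ia_iQ_0(i)=b_{X_0}$. By (3), $T$ is a solution. ∎

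## 4. Proof of Theorem 2(a) and (c)

The following construction is a last-in-first-out queue.

**Lemma 6.** *Let $A,B\ge0$ be integrable functions on $\Omega$ with $EA=EB$. Put*
$$w(x,y)=\Big(\min_{x\le l\le y}\sum_{k=x}^l(A-B)\circ\theta_k\Big)^+\quad(y\ge x),\qquad w(x,x-1)=A\circ\theta_x.$$
*Let $\gamma_*(x,y)=w(x,y-1)-w(x,y)$ for $y\ge x$, and $\gamma_*(x,y)=0$ for $y<x$. Then $\gamma_*$ is a flow with $\operatorname{out}\gamma_*=A$ and $\operatorname{in}\gamma_*=B$.*

*Proof.* Clearly $\gamma_*\ge0$ and $\operatorname{out}\gamma_*=A-w(0,\infty)$. Define $D_n$ and $M_n$ as before, with $A-B$ in place of $f(X_0)$. Then $M_{n+1}-M_n=(D_{n+1}-M_n)^+=w(-n,0)$, so
$$\sum_{x\in W_n}w(x,0)=M_n. \tag{8}$$
We also have Lindley's recursion $M_{n+1}=(M_n\circ\theta_{-1}+A-B)^+$. Therefore
$$\sum_{x\in W_{n+1}}\gamma_*(x,0)=M_n\circ\theta_{-1}+A-M_{n+1}=\min\{B,\ M_n\circ\theta_{-1}+A\}.$$
In particular $\operatorname{in}\gamma_*\le B$.

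Suppose $w(0,\infty)>\varepsilon$ on a set of positive measure, for some $\varepsilon>0$. By Lemma 5 and (8), $M_n\to\infty$ a.e., so $\operatorname{in}\gamma_*=B$. Then $E\operatorname{out}\gamma_*=EB=EA$, a contradiction. Thus $\operatorname{out}\gamma_*=A$. Hence $E\operatorname{in}\gamma_*=EB$, and so $\operatorname{in}\gamma_*=B$. ∎

**Proof of (a).** Take $A=a_{X_0}$ and $B=b_{X_0}$. Then $a_{X_0}P_\mu(T_*>n\mid X)=w(0,n)$. So $T_*$ is finite, has flow $\gamma_*$, and is a solution. By (4) and (8), $E_\mu[T_*\wedge n]=EM_n$.

Let $T\ge0$ be any solution. For each $k\le n$, its flow sends mass at least $D_k$ out of $W_k$, and all of this goes to positive sites. So the mass leaving $W_n$ is at least $M_n$. By (4), $E_\mu[T\wedge n]\ge EM_n$. Now apply (1). ∎

**Proof of (c).** Let $X$ be i.i.d. uniform on $\{0,1,2\}$, with $m\equiv1$, $\mu=\delta_1$ and $\nu=\delta_2$. In each occurrence of the word $00000\,102102\,00000$, call the six middle sites a *core*, and number them $0,\dots,5$.

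For $n\le5$, minimizing $E_\mu[|T|\wedge n]$ is the same as maximizing the gain $\sum_t(n-|t|)^+E\gamma(0,t)$. A jump entering or leaving a core has length at least 6 and gains nothing.

Given a solution, we may delete all jumps with an endpoint in a core and insert in every core the matching $\{3\to2,\ 0\to5\}$. Alternatively we may insert $\{0\to2,\ 3\to5\}$. Lemma 6, applied to the leftover supply and demand, completes the result to a solution without decreasing the gain. So a maximizer gains on average at least as much per core as either matching.

For $n=2$, this forces the whole unit of mass at site 3 to go to site 2 in almost every core. Such a solution gains 4 per core for $n=5$, whereas the second matching gains 6. No solution is optimal for both $t\wedge2$ and $t\wedge5$. ∎

## 5. Proof of Theorem 2(b)

We first show that successive jumps can be merged without increasing any concave cost.

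**Lemma 7.** *Let $\varphi$ be a flow and let $A,B\ge0$ be integrable, with $\operatorname{div}\varphi=A-B$. There is a flow $\varphi'$ with $\operatorname{out}\varphi'=A$ and $\operatorname{in}\varphi'=B$ whose $\psi$-cost is at most that of $\varphi$ for every $\psi\in\Psi$. If $\varphi,A,B$ are integer-valued, so is $\varphi'$.*

*Proof.* Let $h=A+\operatorname{in}\varphi=B+\operatorname{out}\varphi$. Give $\hat\Omega=\{(\omega,u):0\le u<h(\omega)\}$ the finite measure $P\otimes\mathrm{Leb}$.

Using a fixed enumeration of $t\in\mathbb Z$, partition each fibre into consecutive intervals in two ways. The *incoming* intervals have lengths $A$ and then $\varphi(-t,0)$, $t\in\mathbb Z$. The *outgoing* intervals have lengths $B$ and then $\varphi(0,t)$, $t\in\mathbb Z$. Put $\hat A=\{u<A\}$ and $\hat B=\{u<B\}$.

Map the outgoing interval with index $t$ above $\omega$, by translation, onto the incoming interval with index $t$ above $\theta_t\omega$. These intervals have the same length. This defines, up to null sets, a measure-preserving bijection $\Theta:\hat\Omega\setminus\hat B\to\hat\Omega\setminus\hat A$. Call $t$ the displacement of the step.

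Let $\hat A_0=\hat A$ and $\hat A_{l+1}=\Theta(\hat A_l\setminus\hat B)$. These sets are disjoint, because $\Theta$ is injective and its image misses $\hat A$. So their measures tend to zero, and almost every orbit starting in $\hat A$ reaches $\hat B$. The resulting map $\hat A\to\hat B$ is injective and measure-preserving. It is onto up to a null set, because $EA=EB$.

Let $\varphi'(0,t)(\omega)$ be the Lebesgue measure of the set of $u<A(\omega)$ whose orbit has total displacement $t$. Then $\operatorname{out}\varphi'=A$ and $\operatorname{in}\varphi'=B$. By monotonicity and subadditivity of $\psi$, the cost of the total displacement is at most the sum of the costs of the steps. The sets $\hat A_l$ are disjoint, so integrating gives the cost inequality.

In the integer case all intervals have integer endpoints. Unit intervals then move rigidly, and $\varphi'$ is integer-valued. ∎

If $\mu=\nu$, take $T^\circ=0$. Assume now that $\mu\ne\nu$. Write $f_0=f(X_0)$ and $\nabla z=z-z\circ\theta_{-1}$. For real $r\ge1$ define
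$$K(r)=\inf_{z\in L^1(P)}\Big\{\|z\|_1+\frac r2\|f_0-\nabla z\|_1\Big\},\qquad K(\infty)=\sup_rK(r).$$
We shall prove that every solution $T$ satisfies
$$K(r)\le E_\mu[|T|\wedge r],\qquad\text{and that}\qquad K(n)\le3\Delta_n\quad(n\in\mathbb N). \tag{9}$$
We shall then construct one solution $T^\circ$ with
$$E_\mu[|T^\circ|\wedge n]\le8K(n)\qquad\text{for all }n\in\mathbb N. \tag{10}$$
Together with (1) and (5), these give all the inequalities of Theorem 2(b). The choice of scales below is borrowed from the proof of the $K$-divisibility theorem of Brudnyi and Krugljak [1].

*Step 1: proof of (9).* Let $\gamma$ be the flow of $T$, and let $\varphi$ be its restriction to jumps of size at most $r$. Consider the net flux
$$z=\sum_{x\le0<y}\big(\varphi(x,y)-\varphi(y,x)\big).$$
Then $\|z\|_1\le E_\mu[|T|;|T|\le r]$ and $\nabla z=\operatorname{div}\varphi$. Hence $\|f_0-\nabla z\|_1=\|\operatorname{div}(\gamma-\varphi)\|_1\le2P_\mu(|T|>r)$. This proves the first inequality.

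For the second, take $z=\frac1n\sum_{k=0}^{n-1}D_k$, so that $\|z\|_1\le2\Delta_n$. Since $\nabla D_k=f_0-f(X_{-k})$, we have $f_0-\nabla z=D_n/n$. Thus $K(n)\le 2\Delta_n+ED_n^+\le3\Delta_n$.

The function $K$ is concave, continuous and non-decreasing, and $K(r)/r$ is non-increasing. Applying (9) to $T_*$ shows that $K(r)/r\to0$. Since $\|\nabla z\|_1\le2\|z\|_1$, we have $K(1)=\frac12\|f_0\|_1>0$, attained at $z=0$.

*Step 2: scales.* Put $r_0=1$. Given $r_k$, if $K(\infty)\le3K(r_k)$, put $r_{k+1}=\infty$ and stop. Otherwise let $r_{k+1}$ be the least $r>r_k$ with
$$K(r)\ge3K(r_k)\qquad\text{and}\qquad \frac{K(r)}r\le\frac{K(r_k)}{3r_k}. \tag{11}$$
At $r=r_{k+1}$ at least one of these is an equality, and $r_{k+1}\ge9r_k$.

Let $\kappa=8/7$ and $z_0=0$. For each finite $r_k$ with $k\geq1$, choose $z_k\in L^1(P)$ so that
$$L_k+r_k\varepsilon_k\le\kappa K(r_k),\qquad\text{where }L_k=\|z_k\|_1,\quad \varepsilon_k=\tfrac12\|f_0-\nabla z_k\|_1. \tag{12}$$
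This inequality also holds for $k=0$.

If $r_k=\infty$, then $K(\infty)<\infty$, and we choose $z_k$ with $L_k\le K(\infty)$ and $\varepsilon_k=0$. To find it, take $z^{(n)}$ within $1/n$ of the infimum defining $K(n)$. Komlós's theorem [9] says that an $L^1$-bounded sequence has a subsequence whose Cesàro means converge a.e. It extends to $\sigma$-finite measures by a change of density. By Fatou's lemma, the limit has both required properties.

*Step 3: rounding.* Suppose $\mu=\delta_i$ and (2) holds. Normalize $m_i=1$, so that $a$, $b$ and $f$ are integer-valued. For real $\alpha,\alpha'$,
$$\int_0^1\big|\lfloor\alpha+u\rfloor-\lfloor\alpha'+u\rfloor\big|\,du=|\alpha-\alpha'|.$$
Apply this to the pairs $(z,0)$ and $(f_0+z\circ\theta_{-1},\,z)$. It shows that replacing $z$ by $\lfloor z+u\rfloor$ preserves both $\|z\|_1$ and $\|f_0-\nabla z\|_1$ on average over $u$. So in this case all $z_k$ may be chosen integer-valued.

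*Step 4: construction.* For $z\in L^1(P)$, the nearest-neighbour flow with $\varphi(0,1)=z^+$ and $\varphi(1,0)=z^-$ has divergence $\nabla z$ and length $\|z\|_1$. Apply Lemma 7 to this flow for $z=z_{j+1}-z_j$, with $A=(\nabla z)^+$ and $B=(\nabla z)^-$. We obtain a flow $\eta_j$ with
$$\operatorname{div}\eta_j=\nabla z_{j+1}-\nabla z_j,\qquad \text{length}(\eta_j)\le L_j+L_{j+1},\qquad \text{mass}(\eta_j)\le\varepsilon_j+\varepsilon_{j+1}.$$
By (11) and (12), $\varepsilon_j\le\kappa3^{-j}K(1)$. So $\eta=\sum_j\eta_j$ has finite mass, and its divergence telescopes to $f_0$.

Apply Lemma 7 to $\eta$, with $A=a_{X_0}$ and $B=b_{X_0}$. By (3), the result is the flow of a solution $T^\circ$. In the situation of Step 3 this flow is integer-valued with outflow $1_{\{X_0=i\}}$, so $T^\circ$ is non-randomized.

*Step 5: proof of (10).* For the cost $t\wedge n$, a flow costs at most its length, and at most $n$ times its mass. So for any index $q$,
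$$E_\mu[|T^\circ|\wedge n]\ \le\ 2\sum_{j<q}L_j+(L_q+n\varepsilon_q)+2n\sum_{j>q}\varepsilon_j. \tag{13}$$
Choose $k$ with $r_k\le n<r_{k+1}$. By (11) and (12),
$$L_j\le\kappa3^{j-k}K(n)\quad(j\le k),\qquad n\varepsilon_j\le\kappa3^{k+1-j}K(n)\quad(j\ge k+1).$$

If $K(r_{k+1})\le3K(r_k)$, which includes the case $r_{k+1}=\infty$, take $q=k+1$. Then $L_q+n\varepsilon_q\le\kappa K(r_{k+1})\le3\kappa K(n)$. The right side of (13) is at most $(3+3+1)\kappa K(n)$.

Otherwise the second relation in (11) is an equality. Take $q=k$. Then
$$L_k+n\varepsilon_k\le\kappa n\frac{K(r_k)}{r_k}=3\kappa n\frac{K(r_{k+1})}{r_{k+1}}\le3\kappa K(n),$$
and the right side of (13) is at most $(1+3+3)\kappa K(n)$.

Since $7\kappa=8$, this proves (10). ∎

## 6. Proof of Theorem 3

Normalize $m_o=1$. By the Markov property, the expected number of visits to $o$ at any $t+1$ consecutive times is at most $g(t)$. Hence
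$$g(n)\le2(n/t)\,g(t)\qquad(1\le t\le n). \tag{14}$$

Under $P_o$, let $R$ be the first return time to $o$, and let $\xi=\sum_{k=1}^Rf(X_k)$. Then $\xi$ is integrable with mean $\sum_jm_jf(j)=0$. Every closed path can be inserted into a closed path through $o$. So non-degeneracy implies that $\xi$ is not almost surely zero, and hence is not constant. The pair $(R,\xi)$ has the same law for the dual chain.

Put $Y_k=X_{1-k}$. This is the dual chain, and $D_k=\sum_{l=1}^kf(Y_l)$. Given $n\ge1$, let $s=n/(n+1)$, so that $s\ge\frac12\ge s^n$. Let $G$ be an independent variable with $\Pr(G\ge k)=s^k$ for $k\ge0$. It has mean $n$. Jensen's inequality and (5) give, for every solution,
$$E_\mu[|T|\wedge n]\ \ge\ E_\mu[|T|\wedge G]\ \ge\ ED_G^+=\tfrac12E|D_G|. \tag{15}$$

### Part (a)

Let $\rho=E_os^R$ and $H=\min\{k\ge1:Y_k=o\}$. Stationarity gives $P(H=k)=P_o(R\ge k)$. Therefore $P(H\le G)=n(1-\rho)$. Also
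$$\frac1{1-\rho}=\sum_{k\ge0}s^kP_o(X_k=o)\le\sum_{l\ge0}s^{ln}g(n)\le2g(n).$$

Condition on $H\le G$, and let $N$ be the number of excursions from $o$ completed by $Y$ between times $H$ and $G$. Since $G$ is memoryless, $N\ge l$ with probability $\rho^l$. As $\rho\ge E_o2^{-R}>0$, the mean of $\sqrt N$ is at least $c(1-\rho)^{-1/2}$.

Given $N=l$ and the initial and final pieces of the path, the sums $\xi_1,\dots,\xi_l$ over these excursions are i.i.d. with law $\rho^{-1}E_o[s^R;\xi\in\cdot\,]$. Let $\xi_k'$ be independent copies. For any real $x$, symmetrization, Khintchine's inequality and Cauchy–Schwarz give
$$\mathbb E\Big|x+\sum_{k=1}^l\xi_k\Big|\ \ge\ \tfrac12\mathbb E\Big|\sum_{k=1}^l(\xi_k-\xi'_k)\Big|\ \ge\ c\,\mathbb E\Big(\sum_{k=1}^l(\xi_k-\xi_k')^2\Big)^{1/2}\ \ge\ c\sqrt l\;\mathbb E|\xi_1-\xi_1'|.$$
The last expectation is at least $\mathbb E[2^{-R-R'}|\xi-\xi'|]>0$, where $(R',\xi')$ is an independent copy of $(R,\xi)$. This bound does not depend on $n$. Consequently
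$$E|D_G|\ \ge\ c\,P(H\le G)\,(1-\rho)^{-1/2}. \tag{16}$$
The right side equals $cn(1-\rho)^{1/2}\ge cn/\sqrt{2g(n)}$. With (15), this proves the first claim.

By (14), $(t\wedge n)\sqrt{g(n)}/n\le\sqrt{2g(t)}$ for all $t$ and $n$. The left side tends to zero as $n\to\infty$, since $g(n)\le n+1$. If $E_\mu\sqrt{g(|T|)}$ were finite, dominated convergence would contradict the first claim. ∎

### Part (b)

We may take $\mu=\delta_o$. Then $0<f(o)\le1$ and $f\le0$ elsewhere, so $D$ can increase only when $Y$ is at $o$. Let $P^*$ be the law of the dual chain started at $Y_0=o$, with $D_k=\sum_{l=1}^kf(Y_l)$ as before. We bound $P^*(D_G\ge0)$ from below using the Wiener–Hopf decomposition.

Let $\sigma=\min\{k:D_k>0\}$. At the returns to $o$, the process $D$ is a non-constant centred random walk, so $\sigma<\infty$ almost surely. Moreover $Y_\sigma=o$ and $0<D_\sigma\le1$. Define $\lambda=\lambda_n>0$ by
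$$E^*[s^\sigma e^{\lambda D_\sigma}]=1.$$
Since $s$ increases with $n$, we have $\lambda_n\le\lambda_1$.

The process killed at time $G$ regenerates at its strict record times. Hence $M_G$ is the final value of a terminating renewal process with defective step law $E^*[s^\sigma;D_\sigma\in\cdot\,]$, and $I=M_G-D_G$ is independent of $M_G$.

Tilting the step law by $e^{\lambda y}$ gives a probability law on $(0,1]$. For $x\ge0$, the probability $P^*(M_G>x)$ is the tilted expectation of $e^{-\lambda\zeta}$, where $\zeta\in(x,x+1]$ is the first renewal point above $x$. This gives the Lundberg bounds
$$e^{-\lambda(x+1)}\le P^*(M_G>x)\le e^{-\lambda x}.$$
In particular $E^*M_G\le1/\lambda$.

For fixed $k$, let $k'$ be the first visit to $o$ strictly after $k$. Wald's identity gives $E^*D_{k'}=0$, and $D_{k'}\le D_k+1$. So $E^*D_G\ge-1$, and $E^*I\le1/\lambda+1$. By independence and Jensen's inequality,
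$$P^*(D_G\ge0)\ \ge\ P^*(M_G>I)\ \ge\ E^*e^{-\lambda(I+1)}\ \ge\ e^{-1-2\lambda}.$$

Now return to $P$. When $D$ first exceeds a level $x\ge0$, the chain $Y$ is at $o$. By the strong Markov property and the memorylessness of $G$,
$$P(D_G>x)\ge e^{-1-2\lambda}P(M_G>x).$$
Integrate over $x$, and use (15) and Theorem 2(a):
$$E_\mu[|T|\wedge n]\ \ge\ e^{-1-2\lambda}EM_G\ =\ e^{-1-2\lambda}E_\mu[T_*\wedge G].$$
Finally, the mean of $t\wedge G$ is $n(1-s^t)\ge(1-s^n)(t\wedge n)\ge\frac12(t\wedge n)$. By (1), part (b) holds with $C=2e^{1+2\lambda_1}$. ∎

### Part (c)

By (14), $\sum_{k=1}^ng(k)^{-1/2}$ is bounded above and below by constant multiples of $n/\sqrt{g(n)}$. In view of (1) and part (a), it suffices to prove
$$E_\mu[T\wedge n]\le Cn/\sqrt{g(n)} \tag{17}$$
for $T=T_*$ and, when a packing exists, for a non-randomized stopping-time solution.

*Step 1: a maximal inequality.* In Steps 1 and 2, suppose that $S$ is finite and the chain is not a cycle, and rescale $m$ so that $P$ is a probability measure. We claim that every function $h$ of $X_{-r},\dots,X_0$ satisfies
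$$\Big\|\max_{k\le l}\Big|\sum_{t\in W_k}(h\circ\theta_t-Eh)\Big|\Big\|_2\le C(r+1)\|h\|_2\sqrt l. \tag{18}$$
Write $h-E[h\mid X_0]=\sum_{q=1}^rd_q$, where
$$d_q=E[h\mid X_{-q},\dots,X_0]-E[h\mid X_{-q+1},\dots,X_0].$$
For each $q$, the Markov property shows that $(d_q\circ\theta_{-t})_{t\ge0}$ is a martingale difference sequence for the backward chain. Also $\|d_q\|_2\le\|h\|_2$.

By irreducibility, $E[h\mid X_0]-Eh=(u-p^*u)(X_0)$ for a function $u$ with $\|u\|_\infty\le C\|h\|_2$. The partial sums of this term are a martingale with increments bounded by $2\|u\|_\infty$, plus a remainder bounded by $2\|u\|_\infty$. Doob's inequality now gives (18).

*Step 2: undelivered mass.* Let $Z_l$ be the mass sent from $W_l$ to positive sites. It is non-decreasing in $l$. For $T_*$, and for the stopping time of Section 3, it is a function of $(X_t)_{t\in W_l}$. We claim that in both cases
$$\|Z_l\|_2\le C\sqrt l. \tag{19}$$
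For $T_*$ we have $Z_l=M_l$ by (8), so (19) follows from (18).

For the stopping time, $Z_l=\sum_ia_iZ_l^{(i)}$, where $Z^{(i)}_l$ counts the $i$-sites left free by the run on $W_l$. Suppose there is such a site, and let $-k+1$ be the leftmost one. In the run on $W_k$ this site stays free, so no request fails. By consistency, $Z_l^{(i)}$ is the number of $i$-sites in $W_k$ minus the number of requests with window in $W_k$. With $h_r=Q_0(i)1_{\{r_0(i)=r\}}$, this gives
$$Z_l^{(i)}\le\max_{k\le l}\Big|\sum_{t\in W_k}1_{\{X_t=i\}}-\sum_{r\ge0}\ \sum_{t\in W_{k-r}}h_r\circ\theta_t\Big|. \tag{20}$$

By (P1) the quotas are bounded, so there are only finitely many $(j,i)$-intervals. Since the chain is not a cycle, every dual path of $|S|$ steps uses a transition of probability less than one. Hence the intervals $I(X_0,\dots,X_{-r})$ have length exponentially small in $r$, uniformly in the path. The event $r_0(i)>r$ requires the uniform point $V$ to be within that distance of one of finitely many endpoints. So $\|h_r\|_2$ decays exponentially.

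By (6), $\sum_rEh_r=m_i$. The expression inside the absolute value in (20) therefore has mean $\sum_r(r\wedge k)Eh_r$, which is bounded in $k$. Apply (18) to $1_{\{X_0=i\}}$ and to each $h_r$, and sum over $r$. This proves (19).

*Step 3: countable $S$.* By non-degeneracy the chain is not a cycle, so some state has two distinct successors. Let $F$ be a finite set containing that state, two of its successors, and the supports of $\mu$ and $\nu$. The chain observed at its visits to $F$ is irreducible, is not a cycle, and has stationary measure $m|_F$. Any packing restricts to a packing for it.

A solution for the observed chain gives a solution for $X$, by moving the same masses between the same visits and using (3). This operation takes $T_*$ to $T_*$, and takes the stopping time of Section 3 to a non-randomized stopping time. Let $T$ be either of these.

Let $N$ now be the number of visits to $F$ in $W_n$. Let $Z_l$ be the quantity of Step 2, computed from the last $l$ visits to $F$ at or before time $0$. Apply (4), and then the Markov property of the backward chain at the last such visit. Since $Z_l$ is non-decreasing in $l$,
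$$E_\mu[T\wedge n]=EZ_N\le P(N>0)\,\max_{j\in F}E_jZ_N. \tag{21}$$

By irreducibility and (14), $g_j(n)=\sum_{k=0}^nP_j(X_k=j)$ is comparable to $g(n)$ for each $j\in F$. Counting visits to $j$ in $[-n+1,n]$ gives
$$2nm_j\ \ge\ P(X\text{ visits }j\text{ in }W_n)\;g_j(n).$$
Hence $P(N>0)\le Cn/g(n)$.

For $j\in F$ we have $E_jN\le\sum_{i\in F}g_i(n)\le Cg(n)$, and the Markov property then gives $E_jN^2\le Cg(n)^2$. Put $l=\lceil g(n)\rceil$. By (19), Cauchy–Schwarz and Markov's inequality,
$$E_jZ_N\ \le\ E_jZ_l+\sum_{q\ge0}\big(E_jZ_{2^{q+1}l}^2\big)^{1/2}P_j(N>2^ql)^{1/2}\ \le\ C\sqrt l\,\Big(1+\sum_{q\ge0}2^{-q/2}\Big).$$
Inserting these bounds in (21) proves (17). ∎

## 7. Proof of Theorem 4

Let $P_x$ be the law of two-sided Brownian motion with $B_0=x$, and let $P=\int P_x\,dx$. Let $\ell^x$ be the local time measure at level $x$, normalized as an occupation density. Put $D_t=\int\ell^x[0,t]\,(\mu-\nu)(dx)$.

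The Palm measure of $\ell^x$ under $P$ is $P_x$ [10, Lemma 2.3]. By the refined Campbell formula, for bounded measurable $h$,
$$E\big[h(B)\,\ell^x[0,t]\big]=E_x\int_0^th(\theta_{-u}B)\,du.$$
Taking $h=1$ gives $ED_t=0$. Taking $h=1_{\{D_t>0\}}$ gives the analogue of (5):
$$\tfrac12E|D_t|=ED_t^+=E_\mu\int_0^t\big(h(\theta_{-u}B)-h(\theta_{T-u}B)\big)\,du\ \le\ E_\mu[|T|\wedge t].$$

Under $P_0$, let $R$ be the time at which the local time at $0$ reaches one, and let $\xi=D_R$. We check that $\xi$ is not constant. Put $\Lambda_x=\ell^x[0,R]$. By the second Ray–Knight theorem [17, Chapter XI], $(\Lambda_x)_{x\ge0}$ and $(\Lambda_{-x})_{x\ge0}$ are independent squared Bessel processes of dimension zero started at one. Each has mean one and covariance $4(x\wedge y)$. So $\xi$ is integrable, and for $y>0$,
$$E_0[\xi(\Lambda_y-1)]=4\int_0^y(\mu-\nu)\big((x,\infty)\big)\,dx.$$
If $\xi$ were constant, this would vanish for all $y>0$, so $\mu=\nu$ on $(0,\infty)$. By symmetry $\mu=\nu$ on $(-\infty,0)$ as well, and hence $\mu=\nu$, which is excluded.

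For $t\ge1$, let $G$ be an independent exponential time of mean $t$, and let $H$ be the first hitting time of $0$. The proof of (16) applies, with the i.i.d. pieces of unit local time at $0$ in place of excursions and the weight $e^{-R/t}\ge e^{-R}$ in place of $s^R$. Here
$$P(H\le G)=\int e^{-|x|\sqrt{2/t}}\,dx=\sqrt{2t},\qquad \rho=E_0e^{-R/t}=e^{-\sqrt{2/t}}.$$
As in (15), we obtain $E_\mu[|T|\wedge t]\ge\frac12E|D_G|\ge c\,t^{3/4}$ for all $t\ge1$.

Finally, $t^{-3/4}(|T|\wedge t)$ is at most $|T|^{1/4}$ and tends to zero as $t\to\infty$. By dominated convergence, $E_\mu|T|^{1/4}$ cannot be finite. ∎
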